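\documentclass[oneside,reqno,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\dx}{\,\mathrm{d}x}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\title[Virtual levels of multi-particle operators]{A short proof that
multi-particle virtual levels are eigenvalues and that $N\geq4$ particles
show no Efimov effect}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Barth, Bitter and Vugalter on virtual
levels of $N\geq3$ particles in dimension $n\geq3$, including the decay rates
of the zero-energy eigenfunction and the lower bound on its complement. The
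configuration space is localized in a single step, by a product of cutoffs
over the pairs of particles. The same localization proves their theorem on
the absence of the Efimov effect for $N\geq4$, with no use of the
eigenfunctions of the subsystems.
\end{abstract}

\section{Introduction}

Three particles in $\R^3$ with short-range forces can have infinitely many
bound states although no two of them bind. This was predicted by V.~Efimov
\cite{Ef} and proved by D.~R.~Yafaev \cite{Ya}. The cause is the slow decay of
two-body zero-energy resonances. S.~Vugalter and G.~Zhislin \cite{VZ} showed
that the effect disappears when a symmetry turns these resonances into
eigenfunctions. R.~D.~Amado and F.~C.~Greenwood \cite{AG} argued that for
$N\geq4$ the virtual levels of $(N-1)$-particle subsystems produce no such
effect.

One is thus led to ask how fast a virtual level of three or more particles
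decays. The difficulty is that the total potential does not tend to zero at
infinity. G.~Zhislin \cite{Zh2} associated with such a level a
finite-dimensional space of generalized zero-energy solutions. D.~K.~Gridnev
proved by integral equations that the level is an eigenvalue \cite{Gr1,Gr2},
and confirmed the claim of Amado and Greenwood \cite{Gr3}. The closest work to
ours is that of S.~Barth, A.~Bitter and S.~Vugalter \cite{BBV}. They gave a
variational proof for a larger class of potentials and all $n\geq3$, and
obtained decay rates. Their method was later carried to low dimensions
\cite{BBV2} and to confined particles \cite{HSV}, and their decay estimate is
the starting point of the asymptotics in \cite{BB}.

In this paper we reprove the main theorem of \cite{BBV} (Theorem~4.4 there)
and its application to the Efimov effect (Theorem~5.1 there). We keep the
strategy of \cite{BBV}, which is to derive decay from a Hardy inequality at
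infinity by a variant of Agmon's method \cite{Ag}. Three parts of the argument
are replaced.
\begin{enumerate}
\item[\textbf{(i)}] In \cite{BBV} cones are removed in $N-2$ successive
rounds, and a geometric theorem of Antonets, Zhislin and Shereshevskij is
needed to keep them apart. We decide for each pair separately whether it is
close or distant, and multiply the cutoffs. The clusters are the connected
components of the graph of close pairs. Overlaps do no harm, and the
localization errors of the pairs simply add.
\item[\textbf{(ii)}] In \cite{BBV} the eigenfunction and the lower bound on
its complement come from a study of the eigenfunctions of approximating
operators. We get both from the spectral theorem for one compact operator.
\item[\textbf{(iii)}] For the Efimov effect, \cite{BBV} decomposes along the
eigenfunction of a subsystem and controls the cross terms by a lemma from
\cite{VZ}. We use instead the weighted inequality that also gives the decay,
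since it holds for all functions and not only for solutions.
\end{enumerate}
Partitions of unity indexed by cluster decompositions are classical
\cite{Si,Sig,CFKS}. Logarithmic cutoffs whose error is absorbed by Hardy's
inequality are due to Vugalter and Zhislin \cite{VZ}. The use of a repulsive
tail to obtain sub-exponential decay at the threshold is due to
D.~Hundertmark, M.~Jex and M.~Lange \cite{HJL}. No result of \cite{BBV} or
\cite{VZ} is used below. We do not treat the additional results of \cite{BBV}
on one-body operators, external fields and low-dimensional fermions.

Section~\ref{s:abstract} derives existence and decay from one lower bound on
the quadratic form. Section~\ref{s:N} establishes this bound for $N$ particles
and proves the main theorem. Section~\ref{s:Efimov} concerns the Efimov
effect. Two well-known facts are proved in the Appendix.

\section{Existence and decay of zero-energy solutions}\label{s:abstract}

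Let $h=-\Delta+V$ in $L^2(\R^d)$, $d\geq3$. We assume that
\begin{equation}\label{V}
|V|\ \text{has form bound zero relative to }-\Delta,
\qquad \langle V_-\psi,\psi\rangle\leq c\|\nabla\psi\|^2,
\end{equation}
where $V_\pm$ are the positive and negative parts of $V$. The form of $h$ is
$Q[\psi]=\|\nabla\psi\|^2+\langle V\psi,\psi\rangle$, with domain $H^1$. We
write $\mathcal S$ for the spectrum, $B(R)=\{|x|\leq R\}$, and
$\|\cdot\|_\Omega$ for the norm of $L^2(\Omega)$. Hardy's inequality reads
$\frac{d-2}2\||x|^{-1}\psi\|\leq\|\nabla\psi\|$. It holds on $\dot H^1$, the
completion of $C_0^\infty$ in the norm $\|\nabla\psi\|$.

\begin{thm}\label{t:abstract}
Let $V$ satisfy \eqref{V}, let $h\geq0$, and let
$\inf\mathcal S(h+\varepsilon\Delta)<0$ for all small $\varepsilon>0$. Put
\[
U(x)=a^2|x|^{-2}+b|x|^{-\beta},\qquad a>1,\quad b\geq0,\quad 0<\beta<2.
\]
Suppose that for every $t\in(0,1)$ there are $\gamma,M,R>0$ with
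\begin{equation}\label{key}
Q[\psi]\geq\gamma\|\nabla\psi\|^2+t\langle U\psi,\psi\rangle
-M\|\psi\|_{B(R)}^2,\qquad\psi\in H^1.
\end{equation}
Then the following statements hold.
\begin{enumerate}
\item[\textbf{(i)}] Zero is a simple eigenvalue of $h$. For $0\leq\alpha<a$
its eigenfunction $\varphi_0$ satisfies $\nabla(|x|^\alpha\varphi_0)\in L^2$
and $(1+|x|)^{\alpha-1}\varphi_0\in L^2$.
\item[\textbf{(ii)}] There is $\delta_0>0$ such that
$Q[\psi]\geq\delta_0\|\nabla\psi\|^2$ for all $\psi\in H^1$ with
$\langle\nabla\psi,\nabla\varphi_0\rangle=0$.
\item[\textbf{(iii)}] If $b>0$, then $\exp(\mu|x|^\kappa)\varphi_0\in L^2$ for
$\kappa=1-\frac\beta2$ and $0<\mu<\sqrt b/\kappa$.
\end{enumerate}
\end{thm}

We work in the Hilbert space
\[
\mathcal D=\{\psi\in\dot H^1:\langle V_+\psi,\psi\rangle<\infty\},\qquad
\|\psi\|_{\mathcal D}^2=\|\nabla\psi\|^2+\langle V_+\psi,\psi\rangle .
\]
By \eqref{V} the form $Q$ is bounded on $\mathcal D$. Truncation at infinity
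shows that $H^1=\mathcal D\cap L^2$ is dense in $\mathcal D$.

By a \emph{cutoff} we mean a bounded real function $J$, locally Lipschitz away
from the origin, for which $|x||\nabla J|$ is bounded. By Hardy's inequality,
multiplication by $J$ is bounded on $H^1$ and on $\mathcal D$. For finitely
many cutoffs with $\sum J_k^2=1$ the product rule gives the IMS formula
\begin{equation}\label{IMS}
Q[\psi]=\sum_kQ[J_k\psi]-\int\sum_k|\nabla J_k|^2|\psi|^2\dx .
\end{equation}

\begin{lem}\label{l:weight}
Let $V$ satisfy \eqref{V}, let $h\geq0$, and let \eqref{key} hold for some
$t\in(0,1)$. If $w$ is a cutoff with $0\leq w\leq1$ and
$|\nabla w|\leq t\sqrt U\,w$, then
\begin{equation}\label{weight}
\gamma\|\nabla(w\psi)\|^2\leq(1-t)^{-1}Q[\psi]+M\|w\psi\|_{B(R)}^2,
\qquad\psi\in\mathcal D.
\end{equation}
\end{lem}

\begin{proof}
By density we may take $\psi\in H^1$. Put $v=\sqrt{1-t}\,w$ and
$u=\sqrt{1-v^2}$. Since $u^2\geq t$,
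\[
|\nabla u|^2+|\nabla v|^2=u^{-2}|\nabla v|^2\leq tUv^2 .
\]
Now \eqref{IMS}, $Q[u\psi]\geq0$ and \eqref{key} give
\[
Q[\psi]\geq Q[v\psi]-t\langle Uv\psi,v\psi\rangle
\geq\gamma\|\nabla(v\psi)\|^2-M\|v\psi\|_{B(R)}^2 .
\]
Divide by $1-t$.
\end{proof}

\subsection*{Proof of Theorem \ref{t:abstract}}
\emph{Existence.} Take $\gamma,M,R$ from \eqref{key} with $t=\frac12$. Then
\[
\|\psi\|_*^2:=Q[\psi]+M\|\psi\|_{B(R)}^2\geq\gamma\|\nabla\psi\|^2,
\qquad\psi\in\mathcal D.
\]
Since $\langle V_+\psi,\psi\rangle\leq Q[\psi]+c\|\nabla\psi\|^2$, this defines
an equivalent Hilbert norm on $\mathcal D$. By Rellich's theorem,
$M\|\psi\|_{B(R)}^2=\langle K\psi,\psi\rangle_*$ with a compact self-adjoint
operator $K$. Thus $Q[\psi]=\langle(1-K)\psi,\psi\rangle_*\geq0$. The space
$\mathcal W=\ker(1-K)=\{\varphi\in\mathcal D:Q[\varphi]=0\}$ is
finite-dimensional, and $1-K\geq\delta>0$ on its orthogonal complement. Hence
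\begin{equation}\label{gap}
Q[\psi]\geq\delta\min_{\varphi\in\mathcal W}\|\psi-\varphi\|_*^2
\geq\delta\gamma\min_{\varphi\in\mathcal W}\|\nabla(\psi-\varphi)\|^2 .
\end{equation}
If $\mathcal W$ were $\{0\}$, this would give $h+\varepsilon\Delta\geq0$ for
small $\varepsilon$. So $\mathcal W\neq\{0\}$.

\emph{Decay.} Let $\varphi\in\mathcal W$. Let $g$ be a positive $C^1$ function
on $(0,\infty)$ with $0\leq g'\leq t\sqrt U g$ for some $t\in(0,1)$. Put
$g_r(x)=g(\min\{|x|,r\})$. Lemma~\ref{l:weight} with $w=g_r/g(r)$ yields
\[
\gamma\|\nabla(g_r\varphi)\|^2\leq Mg(R)^2\|\varphi\|_{B(R)}^2 ,
\]
with constants independent of $r$. We apply Hardy's inequality and let
$r\to\infty$. Since $g_r=g(|x|)$ on $B(r)$, we obtain
\[
\nabla\big(g(|x|)\varphi\big)\in L^2,\qquad |x|^{-1}g(|x|)\varphi\in L^2 .
\]
The choice $g(s)=s^\alpha$, $0\leq\alpha<a$, gives the decay in
\textbf{(i)}. The choice $g(s)=\exp(\mu's^\kappa)$ with
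$\mu<\mu'<\sqrt b/\kappa$ gives the decay in \textbf{(iii)}.

Taking $\alpha=1$ we see that $\mathcal W\subset L^2$, so that
$\mathcal W=\ker h$. This space is one-dimensional by Lemma~\ref{l:simple}.
Finally, if $\langle\nabla\psi,\nabla\varphi_0\rangle=0$, the last minimum in
\eqref{gap} equals $\|\nabla\psi\|^2$. This proves \textbf{(ii)}.\qed

\section{Application to systems of $N$ particles}\label{s:N}

Consider $N\geq3$ particles in $\R^n$, $n\geq3$, with masses $m_i>0$. For a
pair $e=\{i,j\}$, $i<j$, put $x_e=x_i-x_j$. The pair potentials are real and
of the form $V_e=V_e^{(1)}+V_e^{(2)}$, where
\begin{equation}\label{pot}
V_e^{(1)}\in L^{n/2}(\R^n),\qquad 0\leq V_e^{(2)}\in L^\infty(\R^n),\qquad
V_e^{(2)}(y)\to0\ \text{ as }|y|\to\infty .
\end{equation}
This includes the potentials of \cite{BBV}, where $V_e^{(1)}$ is locally in
$L^{n/2}$ (or better) and is $O(|y|^{-2-\nu})$ at infinity for some $\nu>0$.

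\subsubsection*{The Hamiltonian}
Let $X=\{x\in\R^{nN}:\sum m_ix_i=0\}$, a space of dimension $d=n(N-1)$.
Norms, gradients and Laplacians on $X$ and its subspaces refer to the metric
$|x|^2=\sum m_i|x_i|^2$. The Hamiltonian of the relative motion is
\[
H=-\Delta+V,\qquad V(x)=\sum_eV_e(x_e),
\]
in $L^2(X)$, and $Q$ is its form.

\subsubsection*{Clusters and partitions}
A cluster is a non-empty set $C$ of particles. Its configuration space is
$X[C]=\{x\in X:x_i=0\text{ for }i\notin C\}$, and its Hamiltonian is
$H[C]=-\Delta+\sum_{e\subset C}V_e$ in $L^2(X[C])$. The orthogonal projection
$P_e$ onto the $n$-dimensional space $X[e]$ satisfies
\[
r_e:=|P_ex|=m_e^{1/2}|x_e|\leq|x|,\qquad m_e=\frac{m_im_j}{m_i+m_j}.
\]
The letter $Z$ always denotes a partition of the particles into \emph{at least
two} clusters. We write $x=q+\xi$, where $q\in\bigoplus_{C\in Z}X[C]$ and
$\xi$ is orthogonal to this space. So $\xi_i$ is the center of mass of the
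cluster containing $i$, and $q_i=x_i-\xi_i$. Let $E(Z)$ be the set of pairs
contained in a cluster of $Z$, and let
\[
Q_Z[\psi]=\|\nabla_q\psi\|^2+\sum_{e\in E(Z)}\langle V_e\psi,\psi\rangle .
\]
For $\psi\in H^1(X)$ and $0\leq W\in L^{n/2}(\R^n)$ we have
\begin{align}
\|r_e^{-1}\psi\|^2&\leq4\|\nabla_q\psi\|^2,&&e\in E(Z),\label{in}\\
\|r_e^{-1}\psi\|^2&\leq c\|\nabla_\xi\psi\|^2,\quad
\langle W(x_e)\psi,\psi\rangle\leq c\|W\|_{L^{n/2}}\|\nabla_\xi\psi\|^2,
&&e\notin E(Z).\label{out}
\end{align}
These are the inequalities of Hardy and Sobolev on $n$-dimensional slices. For
\eqref{in} the slices are parallel to $X[e]$. For \eqref{out} they are
parallel to a subspace of the $\xi$-space that $\xi\mapsto\xi_e$ maps
bijectively onto $\R^n$. Since $V_e^{(1)}$ is a bounded function plus one with
arbitrarily small $L^{n/2}$-norm, \eqref{out} also shows that $V$ satisfies
\eqref{V}.

\begin{df}
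The operator $H$ has a \emph{virtual level} at zero if $H\geq0$ and, for all
small $\varepsilon>0$, the operator $H+\varepsilon\Delta$ has essential
spectrum $[0,\infty)$ and non-empty discrete spectrum. A cluster $C$ is
\emph{subcritical} if it is a single particle or if
$H[C]+\varepsilon\Delta\geq0$ for some $\varepsilon>0$.
\end{df}

\begin{rem}
We use the easy half of the HVZ theorem \cite{CFKS}:
\begin{equation}\label{HVZ}
\mathcal S_{\mathrm{ess}}(H+\varepsilon\Delta)=[0,\infty)\text{ for some }
\varepsilon\in(0,1)\ \Longrightarrow\ \text{all proper clusters are
subcritical.}
\end{equation}
Indeed, suppose that $f\in C_0^\infty(X[C])$ has negative energy for
$H[C]+\varepsilon\Delta$. Let $Z$ consist of $C$ and single particles.
Consider $f(q)g(\xi-k\xi^0)$, where $g\in C_0^\infty$ has small
$\|\nabla g\|/\|g\|$, and $\xi^0$ places the clusters at distinct points. As
$k\to\infty$ these functions tend weakly to zero, and by \eqref{pot} and
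\eqref{out} their energies for $H+\varepsilon\Delta$ have a negative limit.
This forces negative essential spectrum.
\end{rem}

We can now state the main theorem.

\begin{thm}\label{t:main}
Let $N\geq3$ and $n\geq3$, let \eqref{pot} hold, and let $H$ have a virtual
level at zero.
\begin{enumerate}
\item[\textbf{(i)}] Zero is a simple eigenvalue of $H$, and its eigenfunction
$\varphi_0$ satisfies
\[
\nabla(|x|^\alpha\varphi_0)\in L^2(X),\quad
(1+|x|)^{\alpha-1}\varphi_0\in L^2(X)\qquad\text{for }
0\leq\alpha<\frac{n(N-1)-2}2 .
\]
\item[\textbf{(ii)}] There is $\delta_0>0$ such that
$(1-\delta_0)\|\nabla\psi\|^2+\langle V\psi,\psi\rangle\geq0$ for all
$\psi\in H^1(X)$ with $\langle\nabla\psi,\nabla\varphi_0\rangle=0$.
\item[\textbf{(iii)}] Suppose that $V_e^{(2)}(y)\geq\alpha_e|y|^{-\beta}$ for
all $e$ and large $|y|$, where $\alpha_e>0$ and $0<\beta<2$. Put
$\kappa=1-\frac\beta2$ and $b=\min_e\alpha_em_e^{\beta/2}$. Then
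$\exp(\mu|x|^\kappa)\varphi_0\in L^2(X)$ for $0<\mu<\sqrt b/\kappa$.
\end{enumerate}
\end{thm}

\subsection*{Proof of Theorem \ref{t:main}}
When the hypothesis of \textbf{(iii)} is not assumed we put $b=0$, $\beta=1$.
In both cases
\begin{equation}\label{lower}
V_e(x_e)\geq b\,r_e^{-\beta}-W_e(x_e)\qquad\text{with}\quad
0\leq W_e\in L^{n/2}(\R^n),
\end{equation}
because $|y|^{-\beta}$ is locally in $L^{n/2}$. Given a small $\eta>0$, put
\[
\eta'=\eta\exp\Big(-\frac\pi{2\eta}\Big),\qquad
\Omega_e=\{x\in X:r_e>\eta'|x|\}.
\]
From now on $c$ denotes constants \emph{independent of $\eta$}, while $M$ and
$R$ may depend on $\eta$.

\begin{lem}\label{l:partition}
For small $\eta>0$ there are cutoffs $J_Z$ with $\sum_ZJ_Z^2=1$ such that
\begin{enumerate}
\item[\textbf{(i)}]
$\sum_Z|\nabla J_Z|^2\leq\eta^2\sum_er_e^{-2}\mathbf 1_{\Omega_e}$ almost
everywhere;
\item[\textbf{(ii)}] if $J_Z(x)\neq0$, then $|q|\leq c\eta|x|$, and
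$x\in\Omega_e$ for all $e\notin E(Z)$.
\end{enumerate}
\end{lem}

\begin{proof}
For $x\neq0$ define
\[
\theta_e(x)=\min\Big\{\frac\pi2,\ \eta\log_+\frac{r_e}{\eta'|x|}\Big\}.
\]
Then $\theta_e=0$ outside $\Omega_e$, and $\theta_e=\frac\pi2$ where
$r_e\geq\eta|x|$. Moreover
\[
\Big|\nabla\log\frac{r_e}{|x|}\Big|^2
=\Big|\frac{P_ex}{r_e^2}-\frac x{|x|^2}\Big|^2=\frac1{r_e^2}-\frac1{|x|^2}.
\]
So $|\nabla\theta_e|\leq\eta r_e^{-1}\mathbf 1_{\Omega_e}$, and $\theta_e$ is a
cutoff. For each set $G$ of pairs, viewed as a graph on the particles, put
\[
F_G=\prod_{e\in G}\cos\theta_e\prod_{e\notin G}\sin\theta_e .
\]
The vector $(F_G)_G$ is the tensor product of the unit vectors
$(\cos\theta_e,\sin\theta_e)$. Its derivatives with respect to the angles
$\theta_e$ are therefore orthonormal, and
\[
\sum_GF_G^2=1,\qquad\sum_G|\nabla F_G|^2=\sum_e|\nabla\theta_e|^2 .
\]
Suppose that $F_G(x)\neq0$. Then $x\in\Omega_e$ for $e\notin G$, and
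$r_e<\eta|x|$ for $e\in G$. Two particles in the same connected component of
$G$ are joined by at most $N-1$ edges. Hence every particle is within
$c\eta|x|$ of the center of mass of its component. For connected $G$ this
gives $|x|\leq c\eta|x|$, so $F_G\equiv0$ if $\eta$ is small. Now put
\[
J_Z=\Big(\sum_{G\text{ with components }Z}F_G^2\Big)^{1/2}.
\]
Then $\sum J_Z^2=1$ and \textbf{(ii)} holds. The Cauchy--Schwarz inequality
gives $\sum_Z|\nabla J_Z|^2\leq\sum_G|\nabla F_G|^2$, and \textbf{(i)} follows.
\end{proof}

The next lemma removes all pairs that join different clusters. It needs no
spectral assumption.

\begin{lem}\label{l:decouple}
For small $\eta>0$ there are $M,R>0$ such that, for $\psi\in H^1(X)$ and
$\psi_Z=J_Z\psi$,
\begin{equation}\label{decouple}
Q[\psi]\geq\sum_ZL_Z+b\||x|^{-\beta/2}\psi\|^2-M\|\psi\|_{B(R)}^2,
\end{equation}
where
\[
L_Z=Q_Z[\psi_Z]+(1-c\eta)\|\nabla_\xi\psi_Z\|^2
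-\eta^2\sum_{e\in E(Z)}\|r_e^{-1}\psi_Z\|_{\Omega_e}^2 .
\]
\end{lem}

\begin{proof}
By \eqref{IMS}, Lemma~\ref{l:partition}\,\textbf{(i)} and
$|\psi|^2=\sum|\psi_Z|^2$,
\[
Q[\psi]\geq\sum_Z\Big(Q_Z[\psi_Z]+\|\nabla_\xi\psi_Z\|^2
+\sum_{e\notin E(Z)}\langle V_e\psi_Z,\psi_Z\rangle
-\eta^2\sum_e\|r_e^{-1}\psi_Z\|_{\Omega_e}^2\Big).
\]
Let $e\notin E(Z)$. By \eqref{out}, its term in the last sum costs at most
$c\eta^2\|\nabla_\xi\psi_Z\|^2$. Choose $A$ so large that
\[
W_e(y)\leq W_e'(y)+A\mathbf 1_{\{|y|\leq A\}},\qquad W_e'\geq0,\quad
\|W_e'\|_{L^{n/2}}\leq\eta .
\]
Where $\psi_Z\neq0$ we have $\eta'|x|<r_e$. There, $|x_e|\leq A$ implies
$|x|\leq m_e^{1/2}A/\eta'$. So for large $R$, \eqref{lower} and \eqref{out}
give
\[
\langle V_e\psi_Z,\psi_Z\rangle\geq b\||x|^{-\beta/2}\psi_Z\|^2
-c\eta\|\nabla_\xi\psi_Z\|^2-A\|\psi_Z\|_{B(R)}^2 .
\]
Each $Z$ has at least one pair $e\notin E(Z)$. Summation yields
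\eqref{decouple}.
\end{proof}

\begin{lem}\label{l:hardy}
If all proper clusters are subcritical, then \eqref{key} holds for every
$t\in(0,1)$, with $a=\frac{d-2}2$ and $b$ as in \eqref{lower}.
\end{lem}

\begin{proof}
By assumption there is $\varepsilon\in(0,1)$ such that, for all $Z$,
\begin{equation}\label{sub}
Q_Z[\psi_Z]\geq\varepsilon\|\nabla_q\psi_Z\|^2 .
\end{equation}
If $Z$ consists of single particles, then $\xi=x$ and $E(Z)=\emptyset$.
Hardy's inequality in $X$ gives
\[
L_Z-ta^2\||x|^{-1}\psi_Z\|^2\geq(1-t-c\eta)\|\nabla\psi_Z\|^2 .
\]
For any other $Z$ the variable $q$ has dimension at least three.
Lemma~\ref{l:partition}\,\textbf{(ii)} and Hardy's inequality in $q$ give
$\||x|^{-1}\psi_Z\|\leq c\eta\||q|^{-1}\psi_Z\|\leq2c\eta\|\nabla_q\psi_Z\|$.
Together with \eqref{in} and \eqref{sub} this yields
\[
L_Z-ta^2\||x|^{-1}\psi_Z\|^2\geq(\varepsilon-c\eta^2)\|\nabla_q\psi_Z\|^2
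+(1-c\eta)\|\nabla_\xi\psi_Z\|^2 .
\]
Put $\gamma=\frac12\min\{\varepsilon,1-t\}$. For small $\eta$ both right-hand
sides are at least $\gamma\|\nabla\psi_Z\|^2$. By \eqref{IMS} with $V=0$ we
have $\sum\|\nabla\psi_Z\|^2\geq\|\nabla\psi\|^2$. So \eqref{decouple} implies
\eqref{key}.
\end{proof}

Now let $H$ have a virtual level. Then
$\inf\mathcal S(H+\varepsilon\Delta)<0$ for small $\varepsilon>0$, and by
\eqref{HVZ} all proper clusters are subcritical. By Lemma~\ref{l:hardy},
Theorem~\ref{t:abstract} applies with $a=\frac{n(N-1)-2}2\geq2$. Its three
statements are those of Theorem~\ref{t:main}.\qed

\begin{rem}
The proof also covers a virtual level on the subspace of a fixed permutational
symmetry $\sigma$ \cite[Theorem~4.6]{BBV}. The function $J_Z$ is invariant
under the permutations of identical particles within the clusters of $Z$, and
this group acts on $q$ alone. So $\psi_Z(\cdot,\xi)$ contains only those of its
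representations that occur in $\sigma$. On these, \eqref{sub} follows from the
HVZ theorem with symmetry \cite{SS}. The weights in Section~\ref{s:abstract}
are radial and preserve $\sigma$. Only Lemma~\ref{l:simple} is lost, so the
eigenspace $\mathcal W$ is finite-dimensional, and \textbf{(ii)} requires
orthogonality to all of it.
\end{rem}

\section{Finiteness of the discrete spectrum for $N\geq4$ particles}
\label{s:Efimov}

In this section the clusters of $N-1$ particles may have virtual levels.

\begin{thm}\label{t:Efimov}
Let $N\geq4$ and $n\geq3$, and let \eqref{pot} hold. Suppose that every cluster
$C$ of $N-1$ particles satisfies $H[C]\geq0$ and
$\mathcal S_{\mathrm{ess}}(H[C]+\varepsilon\Delta)=[0,\infty)$ for some
$\varepsilon\in(0,1)$. Then $H$ has only finitely many discrete eigenvalues.
\end{thm}

\begin{rem}
For $n=3$, \cite[Theorem~5.1]{BBV} also requires $V_e\in L^2_{\mathrm{loc}}$.
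We do not need this.
\end{rem}

\subsection*{Proof of Theorem \ref{t:Efimov}}
By \eqref{HVZ}, applied to the subsystems of $N-1$ particles, all clusters of
at most $N-2$ particles are subcritical. In particular $Q_Z\geq0$ for every
$Z$. We use Lemma~\ref{l:decouple} with $b=0$, and claim that for all $Z$ and
$e\in E(Z)$
\begin{equation}\label{claim}
\|r_e^{-1}\psi_Z\|_{\Omega_e}^2\leq c\Big(Q_Z[\psi_Z]
+\|\nabla_\xi\psi_Z\|^2+\|\psi_Z\|_{B(R')}^2\Big),\qquad R'=2(\eta')^{-3}.
\end{equation}
If all clusters of $Z$ are subcritical, this follows from \eqref{in} and
\eqref{sub}.

Otherwise $Z$ consists of a cluster $C$ of $N-1$ particles and one more
particle. By Lemma~\ref{l:hardy} the operator $H[C]\geq0$ satisfies
\eqref{key} with $a=\frac{n(N-2)-2}2\geq2$. This is where $N\geq4$ is used.
For $r>0$ we may therefore apply Lemma~\ref{l:weight} to $H[C]$, with
$t=\frac34$ and
\[
w(q)=\min\{|q|/r,1\}^{3/2}.
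\]
Since $r_e\leq|q|$, we have $w=1$ where $r_e>r$. Hence, for $f\in H^1(X[C])$,
\[
\int_{\{r_e>r\}}\frac{|f|^2}{r_e^2}\,\mathrm dq\leq4\|\nabla(wf)\|^2
\leq c\Big(\langle H[C]f,f\rangle+\min\{1,r^{-3}\}\|f\|^2\Big),
\]
where $c$ does not depend on $r$. Take $f=\psi_Z(\cdot,\xi)$ and
$r=\eta'|\xi|$, so that $r_e>r$ on $\Omega_e$. If $|\xi|\geq(\eta')^{-3}$, then
$r^{-3}\leq|\xi|^{-2}$. If $|\xi|<(\eta')^{-3}$ and $\psi_Z(x)\neq0$, then
$|x|\leq2|\xi|<R'$ for small $\eta$, by
Lemma~\ref{l:partition}\,\textbf{(ii)}. Integration over $\xi$ and Hardy's
inequality in $\xi\in\R^n$ give \eqref{claim}.

Now fix $\eta$ small. By \eqref{claim}, $Q_Z\geq0$, Hardy's inequality in
$\xi$ and $|\xi|\leq|x|$,
\[
L_Z\geq\tfrac12\|\nabla_\xi\psi_Z\|^2-\|\psi_Z\|_{B(R')}^2
\geq\tfrac18\||x|^{-1}\psi_Z\|^2-\|\psi_Z\|_{B(R')}^2 .
\]
After enlarging $M$ and $R$, \eqref{decouple} becomes
\begin{equation}\label{final}
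Q[\psi]\geq\tfrac18\||x|^{-1}\psi\|^2-M\|\psi\|_{B(R)}^2,\qquad\psi\in H^1 .
\end{equation}
By Lemma~\ref{l:finite} the negative spectral subspace of $H$ is
finite-dimensional. Since $[0,\infty)\subset\mathcal S_{\mathrm{ess}}(H)$ by
the HVZ theorem, the proof is complete.\qed

\appendix
\section{Two standard facts}

The first fact is the non-degeneracy of ground states \cite{Go}. We prove it by
the logarithmic test function familiar from the strong maximum principle
\cite{BP}. The second is a form of Zhislin's finiteness criterion \cite{Zh1}.

\begin{lem}\label{l:simple}
If $V$ satisfies \eqref{V} and $h\geq0$, then $\dim\ker h\leq1$.
\end{lem}

\begin{proof}
Let $0\leq f\in\ker h$, let $s>0$, and let $\zeta\in C_0^\infty$ be real. We
test $hf=0$ with $\zeta^2/(f+s)$. For $g_s=\log(1+f/s)$ the Cauchy--Schwarz
inequality gives
\[
\int\zeta^2|\nabla g_s|^2\dx\leq4\int|\nabla\zeta|^2\dx+2\int|V|\zeta^2\dx .
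\]
Suppose that $f$ vanishes on a set of positive measure. Then Poincar\'e's
inequality bounds $g_s$ in $L^2$ on every large ball, uniformly as $s\to0$. So
$f=0$.

If $\varphi\in\ker h$ is real, then $Q[\varphi_+]+Q[\varphi_-]=0$, so
$\varphi_\pm\in\ker h$. Hence $\varphi$ is either zero or of one strict sign
almost everywhere. Two such non-zero functions cannot be orthogonal. Since
$\ker h$ is invariant under complex conjugation, the claim follows.
\end{proof}

\begin{lem}\label{l:finite}
If $V$ satisfies \eqref{V} and $Q$ satisfies \eqref{final}, then the spectral
subspace $\mathcal N$ of $h$ for $(-\infty,0)$ is finite-dimensional.
\end{lem}

\begin{proof}
Let $\psi\in\mathcal N$. Then $Q[\psi]\leq0$, so
$\||x|^{-1}\psi\|^2\leq8M\|\psi\|_{B(R)}^2$. In particular, restriction to
$B(R)$ is injective on $\mathcal N$. Take smooth $\chi_1,\chi_2$ with
$\chi_1^2+\chi_2^2=1$, where $\chi_1$ has compact support and equals $1$ on
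$B(R)$. By \eqref{final} we have $Q[\chi_2\psi]\geq0$. Hence \eqref{V} and
\eqref{IMS} give
\[
\tfrac12\|\nabla(\chi_1\psi)\|^2\leq Q[\chi_1\psi]+C_1\|\chi_1\psi\|^2
\leq C_2\||x|^{-1}\psi\|^2\leq8MC_2\|\psi\|_{B(R)}^2 .
\]
So the norms of $H^1(B(R))$ and $L^2(B(R))$ are equivalent on $\mathcal N$.
Rellich's theorem gives $\dim\mathcal N<\infty$.
\end{proof}

\end{document}
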